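\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bb}{\mathbf{b}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bd}{\mathbf{b},\mathcal{D}}
\newcommand{\gd}{\beta,\mathcal{D}}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}

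\begin{document}

\title[Sharp bounds and maximal continuation]{Representation functions of numeration systems:\\ sharp bounds and maximal continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_{\bd}(\lambda)$ count the expansions $\lambda=\sum_k\delta_kb_k$ with digits in a finite set $\D$, where $b_{k+1}/b_k\to\beta>1$. For every such system we determine the largest half-plane to which $\zeta_{\bd}(s)=\sum_{\lambda>0}r_{\bd}(\lambda)\lambda^{-s}$ continues meromorphically. It is $\re(s)>\log_\beta(|\D|/R)$, where $R$ is the radius of meromorphy of $\sum_k(b_{k+1}/b_k)z^k$. This extends a theorem of Zhou and supplies its converse. For a base of integers, $\zeta_{\bd}$ is meromorphic on $\C$ if the base is a linear recurrence sequence with $b_k\sim c\beta^k$, and otherwise on no domain larger than $\re(s)>\log_\beta|\D|-1$. We also find the optimal exponents in Zhou's estimates for $r_{\bd}$ and its summatory function.
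\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>1$. A \emph{$(\bd)$-numeration system} consists of a base $\bb=(b_k)_{k\ge0}$ of positive reals with $b_{k+1}/b_k\to\beta$, and a finite digit set $\D\subset[0,\infty)$ with $0\in\D$ and $|\D|\ge2$. Let $r_{\bd}(\lambda)$ be the number of sequences $(\delta_k)_{k\ge0}$ in $\D$ with $\sum_k\delta_kb_k=\lambda$, and put
\[
S_{\bd}(x)=\sum_{0\le\lambda\le x}r_{\bd}(\lambda),\qquad
\zeta_{\bd}(s)=\sum_{\lambda>0}\frac{r_{\bd}(\lambda)}{\lambda^s},\qquad
N=|\D|,\qquad\sigma=\log_\beta N.
\]
The subscript $\beta$ refers to the base $b_k=\beta^k$, and $\dmin,\dmax$ are the smallest and largest nonzero digits.

For $\D=\{0,\dots,q-1\}$, the function $S_{\bd}$ was studied by Dumont, Sidorov and Thomas \cite{DST} and by Feng, Liardet and Thomas \cite{FLT}. Chow and Slattery \cite{CS} treated partitions into distinct Fibonacci numbers and asked about the base $\lfloor\beta^k\rfloor$. The general setting is due to Zhou \cite{Z}. He showed that $N^{-n-x}S_{\bd}(b_n\beta^x)$ tends to a positive $1$-periodic function $\Psi_{\gd}(x)$ as $n\to\infty$. For an explicit $\kappa=\kappa_{\gd}\in(0,1]$ he proved \cite[Theorem 1.4]{Z} that
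\begin{equation}\label{z1}
S_{\bd}(x)-S_{\bd}(x-\Delta)\le(1+\Delta)x^{\sigma-\kappa\sigma+\varepsilon}
\end{equation}
for large $x$. Under the additional hypothesis
\begin{equation}\label{z2}
b_k=\beta^k+O(\beta^{(1-\gamma)k}),\qquad0<\gamma\le1,
\end{equation}
he obtained
\begin{equation}\label{z3}
S_{\bd}(x)=x^\sigma\Psi_{\gd}(\log_\beta x)+O(x^{\sigma-\gamma\kappa\sigma+\varepsilon}).
\end{equation}

We first determine the best exponents in these estimates. Let $\nu$ be the law of $\sum_{k<0}\delta_k\beta^k$, where the $\delta_k$ are independent and uniform on $\D$. Its \emph{Frostman exponent} is
\[
\alpha=\alpha_{\gd}=\lim_{t\to0^+}\frac{\log\sup_x\nu((x-t,x])}{\log t};
\]
the limit exists by Lemma \ref{frost}.

\begin{theorem}\label{count}
Let $\varepsilon>0$.
\begin{enumerate}[\rm(i)]
\item For all large $x$ and all $1\le\Delta\le x$,
\[
\sup_{y\le x}\big(S_{\bd}(y)-S_{\bd}(y-\Delta)\big)\le\Delta^\alpha x^{\sigma-\alpha+\varepsilon}.
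\]
If $b_k=\beta^k$, the left side is $\gg\Delta^\alpha x^{\sigma-\alpha}$.
\item The function $\Psi_{\gd}$ is H\"older continuous of every order below $\alpha$ and of no order above $\alpha$.
\item Under \eqref{z2}, the error term in \eqref{z3} is $O(x^{\sigma-\gamma\alpha+\varepsilon})$. For every $\beta,\D,\gamma$ there is a base satisfying \eqref{z2} for which it is not $o(x^{\sigma-\gamma\alpha})$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{z1} and (i), $\alpha\ge\kappa\sigma>0$. We do not evaluate $\alpha$ in general. Shmerkin \cite[Theorem 6.2 and Lemma 1.7]{Sh} proved that $\alpha=\min(1,\sigma)$ if, for some $c>0$ and infinitely many $n$, the $N^n$ sums $\sum_{0\le k<n}\delta_k\beta^k$ are at mutual distances at least $c^n$. This applies to $\beta=3/2$ and $\D=\{0,1\}$. Thus $n$ has at most $n^{\sigma-1+o(1)}$ partitions into distinct terms $\lfloor(3/2)^k\rfloor$, which matches the average order. Here $\sigma-1=0.709\ldots$, while \eqref{z1} gives the exponent $0.854\ldots$.
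\end{remark}

\begin{remark}
For Fibonacci partitions, the preprint \cite[Theorem 1]{CKL} states the error term $O(x^{\sigma-1})$, where $\sigma-1=0.440\ldots$. This cannot hold. The main term is continuous, whereas $S_{\bd}$ has infinitely many jumps of size $\gg x^{1/2}$, because Pushkarev's bound $O(\sqrt n)$ is sharp (see \cite[Section 1]{Z}).
\end{remark}

Our main results concern $\zeta_{\bd}$, whose abscissa of convergence is $\sigma$. Zhou \cite[Theorem 1.7]{Z} continued it meromorphically to $\C$ when $b_k=\beta^k$, and to $\re(s)>\sigma-\gamma$ under \eqref{z2}. For powers of an integer with integer digits, see also \cite{AMP,Bu,Z2}. The simpler series $\sum_kb_k^{-s}$ was continued for linear recurrences in \cite{Na,SN}, and Gl\"ucksam and Zou \cite{GZ} used noncontinuable power series to obstruct the continuation of perturbed Dirichlet series.

We begin with a converse. Up to scaling, a hypothesis of the type \eqref{z2} is necessary both for continuation and for a power saving.

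\begin{theorem}\label{rigid}
For every $(\bd)$-numeration system the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\zeta_{\bd}$ continues meromorphically to an open set containing $\{\re(s)\ge\sigma\}$.
\item $x^{-\sigma}S_{\bd}(x)=\Psi(\log_\beta x)+O(x^{-\eta})$ for some $\eta>0$ and some continuous $1$-periodic $\Psi$.
\item $b_k=c\beta^k+O(\beta^{(1-\gamma)k})$ for some $c,\gamma>0$.
\end{enumerate}
\end{theorem}

To say how far the continuation goes, put
\[
G_\bb(z)=\sum_{k\ge0}\frac{b_{k+1}}{b_k}z^k.
\]
Let $R_\bb\in[1,\infty]$ be the radius of the largest disc about $0$ to which $G_\bb$ continues meromorphically. Let $\Omega_\bb$ be the multiplicative monoid generated by $\beta$ and the poles of $G_\bb$ in that disc.

\begin{theorem}\label{main}
For every $(\bd)$-numeration system the following hold.
\begin{enumerate}[\rm(i)]
\item $\zeta_{\bd}$ continues meromorphically to $\re(s)>\sigma-\log_\beta R_\bb$ (to $\C$ if $R_\bb=\infty$), and to no larger half-plane.
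\item Suppose that $1<R_\bb<\infty$ and $\re(s_0)=\sigma-\log_\beta R_\bb$. Then $\zeta_{\bd}$ continues meromorphically across $s_0$ if and only if $G_\bb$ does so across $\beta^{\sigma-s_0}$.
\item In the half-plane of {\rm(i)}, every pole of $\Gamma(s)\zeta_{\bd}(s)+1/s$ satisfies $\beta^{\sigma-s}\in\Omega_\bb$. In particular, if an integer $-n\le0$ lies in this half-plane and $N\beta^n\notin\Omega_\bb$, then $\zeta_{\bd}(-n)$ equals $-1$ for $n=0$ and $0$ for $n\ge1$.
\end{enumerate}
\end{theorem}

Thus the width of the continuation does not depend on the digits. For integer bases there is a dichotomy of P\'olya--Carlson type.

\begin{theorem}\label{integer}
If all $b_k$ are integers, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\zeta_{\bd}$ continues meromorphically to $\C$.
\item $\zeta_{\bd}$ continues meromorphically to a domain properly containing $\{\re(s)>\sigma-1\}$.
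\item $(b_k)$ eventually satisfies a linear recurrence with constant coefficients, and $b_k\sim c\beta^k$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{floor}
Let $b_k=\lfloor\beta^{k+1}\rfloor$. If $\beta$ is an integer, or a Pisot number whose conjugate of second largest modulus is real, then $\zeta_{\bd}$ continues meromorphically to $\C$. For every other $\beta>1$, the line $\re(s)=\sigma-1$ is its natural boundary.
\end{corollary}

\begin{remark}
For Fibonacci partitions, $\beta$ is the golden ratio $\varphi$, and $G_\bb$ is meromorphic on $\C$ with poles at powers of $-\varphi^2$. So $\zeta_{\bd}$ is meromorphic on $\C$, its poles lie among the points $\sigma-j+\pi\ri k/\log\varphi$ with $j\ge0$ and $k\in\Z$, and it vanishes at all negative integers. For the base $b_k=\binom{2k}{k}$ considered in \cite{Z}, there is no continuation to a half-plane larger than $\re(s)>\sigma$.

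When $R_\bb>1$, formula \eqref{GU} shows that $G_\bb$ may be replaced by $\sum_kb_k(z/\beta)^k$ in Theorem \ref{main}(i) and (ii). Take $b_k=\beta^k+\beta^{(1-\gamma)k}$ when $k$ is a power of $2$, and $b_k=\beta^k$ otherwise. Then $\re(s)=\sigma-\gamma$ is a natural boundary, so \eqref{z2} alone gives no more than Zhou's half-plane.
\end{remark}

Theorem \ref{count} is proved in Section \ref{s2} by a submultiplicativity argument of a kind familiar for self-similar measures (compare \cite{PS}); the link between $S_{\bd}$ and such measures goes back to \cite{DST,FLT}. Most of the work lies in Theorem \ref{rigid}, proved in Section \ref{s3}. There we have no growth bound for the continuation and no rate for $b_{k+1}/b_k\to\beta$. Moreover, the linearized problem can be degenerate: for $b_k=2^{k/2}$ and $\D=\{0,1\}$, multiplying the terms alternately by $c$ and $1/c$ does not change the main term of $S_{\bd}$. We use band-limited test functions, as in the Wiener--Ikehara theorem, and limits of translates, in the spirit of Breuer and Simon \cite{BS}. The remaining results are proved in Section \ref{s4}.

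\section{Upper bounds and asymptotic formulas}\label{s2}

Let $\delta_k$ $(k\in\Z)$ be independent and uniform on $\D$. Put $Y=\sum_{k<0}\delta_k\beta^k$, so that $0\le Y\le L:=\dmax/(\beta-1)$. For a random variable $X$, let $\cC(X,t)=\sup_x\mathbb P(x-t<X\le x)$. We freely use that $\cC(X,ct)\le\lceil c\rceil\cC(X,t)$, and that $\cC(X,t)\le\cC(X',t+2c)$ if $|X-X'|\le c$. If $X,X'$ are independent and $0\le X'\le c$, conditioning on $X$ gives
\begin{equation}\label{conc}
\cC(X+X',t)\le\cC(X,t+c)\,\cC(X',t).
\end{equation}

\subsection{Short intervals}
Put $q_m=\cC(\sum_{0\le k<m}\delta_k\beta^k,1)$.

\begin{lemma}\label{frost}
The limit $\alpha$ exists, $\alpha\le\min(1,\sigma)$, and $q_m=\beta^{-\alpha m+o(m)}$. For $0<t\le1$ we have $t^\alpha\ll\cC(Y,t)\ll_\varepsilon t^{\alpha-\varepsilon}$.
\end{lemma}

\begin{proof}
The variable $\beta^mY$ has the law of $Y+\sum_{0\le k<m}\delta_k\beta^k$, so $q_m\asymp\cC(Y,\beta^{-m})$. By \eqref{conc}, $q_{m+n}\le Cq_mq_n$ with $C=\lceil1+L\rceil$. Hence $m^{-1}\log(Cq_m)$ converges to its infimum. Together with $q_m\ge N^{-m}$ and $\cC(Y,t)\gg t$, this gives all the assertions.
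\end{proof}

\begin{proof}[Proof of Theorem \ref{count}{\rm(i)}]
Let $X_{i,j}=\sum_{i\le k<j}\delta_kb_k$. Then $X_{0,i}\le C_1b_i$ for a constant $C_1$. Put $C_2=\lceil C_1+3\rceil$ and fix $m$ with $C_2q_m\le\beta^{-(\alpha-\varepsilon/2)m}$. There is $i_0$ such that $X_{i,i+m}/b_i$ is within $1$ of $\sum_{0\le k<m}\delta_{i+k}\beta^k$ for $i\ge i_0$. If also $b_i\ge\Delta$, then \eqref{conc} gives
\[
\cC(X_{0,i+m},\Delta)\le C_2q_m\,\cC(X_{0,i},\Delta).
\]
Take the least $i\ge i_0$ with $b_k\ge\Delta$ for all $k\ge i$. Then take the least $n=i+jm$, $j\ge0$, with $\dmin b_k>x$ for all $k\ge n$. Uniformly in $\Delta$, we have $i=\log_\beta\Delta+o(\log x)$ and $n=\log_\beta x+o(\log x)$. For $y\le x$ it follows that
\[
S_{\bd}(y)-S_{\bd}(y-\Delta)\le N^n(C_2q_m)^j\le x^{\sigma+o(1)}(\Delta/x)^{\alpha-\varepsilon/2}.
\]
For the lower bound, let $b_k=\beta^k$ and take the largest $n$ with $L\beta^n\le x$. The supremum is at least $N^n\cC(X_{0,n},\Delta)\gg x^\sigma\cC(Y,\Delta/x)\gg x^\sigma(\Delta/x)^\alpha$.
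\end{proof}

\subsection{The profile and the error term}

\begin{proof}[Proof of Theorem \ref{count}{\rm(ii)} and {\rm(iii)}]
Let $M(x)=x^\sigma\Psi_{\gd}(\log_\beta x)$, so that $M(\beta x)=NM(x)$. We have $N^{-n}S_{\gd}(\beta^nx)=\mathbb E\,S_{\gd}(x-\sum_{-n\le k<0}\delta_k\beta^k)$. Since $S_{\gd}$ is right continuous, letting $n\to\infty$ gives
\[
M(x)=\mathbb E\,S_{\gd}(x-Y)=\sum_\lambda r_{\gd}(\lambda)\,\mathbb P(Y\le x-\lambda).
\]
In particular $M(x)\le S_{\gd}(x)\le M(x+L)$. The sum is finite for $x\le\beta$, so Lemma \ref{frost} and scaling give
\begin{equation}\label{Mup}
M(x)-M(x-\Delta)\ll_\varepsilon x^\sigma(\Delta/x)^{\alpha-\varepsilon}\qquad(0<\Delta<x).
\end{equation}
Keeping only the term $\lambda=\dmax$, we find for each small $t>0$ a point $y_t\in[\dmax,\dmax+L]$ with
\begin{equation}\label{Mlow}
M(y_t)-M(y_t-t)\gg t^\alpha.
\end{equation}
These estimates prove (ii); when $\alpha=1$, orders above $\alpha$ are not considered.

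Assume \eqref{z2}. If one of $\sum_{k\ge0}\delta_kb_k$ and $\sum_{k\ge0}\delta_k\beta^k$ is at most $x$, they differ by at most $\Delta=Cx^{1-\gamma}\log x$. Hence $M(x-\Delta)\le S_{\bd}(x)\le M(x+\Delta+L)$, and \eqref{Mup} gives the bound in (iii).

Finally, take $b_k=\beta^k+C\beta^{(1-\gamma)k}$. If $\sum_{k\ge0}\delta_kb_k\le x$, then $b_k\ge\beta^k(1+C(\dmin/x)^\gamma)$ whenever $\delta_k\ne0$. For a large constant $C$ and all large $x$ we therefore have
\[
S_{\bd}(x)\le S_{\gd}(x-x^{1-\gamma}-L)\le M(x-x^{1-\gamma}).
\]
Put $t=\dmax^{1-\gamma}\beta^{-\gamma n}$ and $x=\beta^ny_t$. Then \eqref{Mlow} gives $M(x)-S_{\bd}(x)\gg x^{\sigma-\gamma\alpha}$.
\end{proof}

\section{Generating functions and rigidity of the base}\label{s3}

In Theorem \ref{rigid}, (c) implies (b) by \eqref{z3} and scaling, and (b) implies (a) by partial summation. This section proves that (a) implies (c).

We write $\widehat\psi(\tau)=\int\psi(x)e^{-\ri\tau x}\rd x$, and $\cB$ is the set of Schwartz functions $\psi$ for which $\widehat\psi$ has compact support. Asymptotic statements refer to $x\to+\infty$, and $O(x^{-\infty})$ means $O(x^{-K})$ for every $K$. Trigonometric polynomials may have arbitrary real frequencies. They and their uniform limits, the almost periodic functions, satisfy $\sup|\Theta|=\limsup_{x\to+\infty}|\Theta(x)|$.

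\subsection{The generating function}
Put
\[
h=\log\beta,\qquad\omega=2\pi/h,\qquad a_k=\log b_k=kh+u_k.
\]
Then $u_{k+1}-u_k\to0$ and $1+|a_n-a_k|\asymp1+|n-k|$. Scaling $\bb$ by $c$ adds $\log c$ to $u_k$, multiplies $\zeta_{\bd}(s)$ by $c^{-s}$, and leaves $G_\bb$ unchanged. Let
\[
Q(t)=\sum_{\delta\in\D}e^{-\delta t},\qquad\ell(x)=\log Q(e^{-x}),\qquad g=\ell'>0.
\]
For large $x$ there is a convergent expansion $\ell(x)=\log N+\sum_{j\ge1}l_je^{-jx}$. At $-\infty$, $\ell$ and its derivatives decay faster than any exponential. Thus $g^{(j)}(x)\ll_je^{-|x|}$ on $\R$. Define
\begin{align*}
f(x)&=e^{-\sigma x}\sum_\lambda r_{\bd}(\lambda)\exp(-\lambda e^{-x})=\exp\Big(\sum_{k\ge0}\ell(x-a_k)-\sigma x\Big),\\
p(x)&=\exp\Big(\sum_{k\ge0}\ell(x-kh)+\sum_{k<0}\big(\ell(x-kh)-\log N\big)-\sigma x\Big).
\end{align*}
The function $p$ is smooth, positive and $h$-periodic; it is the periodic factor of \cite[Section 3]{Z}. The function $f'/f$ is bounded. Since $a_{n+k}-a_n\to kh$, dominated convergence gives
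\begin{equation}\label{local}
e^{\sigma u_n}f(a_n+y)\longrightarrow p(y)\qquad(n\to\infty),
\end{equation}
locally uniformly in $y$. Hence $f(x)=e^{o(x)}$, and $\cL(w)=\int_0^\infty f(x)e^{-wx}\rd x$ has abscissa of convergence $0$. Splitting the Mellin integral for $\Gamma(s)\zeta_{\bd}(s)$ at $1$ gives
\begin{equation}\label{mellin}
\Gamma(s)\zeta_{\bd}(s)+1/s=\cL(s-\sigma)+\text{an entire function}.
\end{equation}

\subsection{Removing the periodic zeros of $\widehat g$}
The degeneracy mentioned in the introduction occurs when $\widehat g$ vanishes along a progression $\tau+\omega\Z$. We show that one difference operator accounts for all such zeros.

\begin{lemma}\label{factor}
There are a polynomial $A(z)=\sum_jA_jz^j\ne0$ with all its zeros on $|z|=1$, a function $\chi\in\cB$ with $\{\widehat\chi=1\}=[-T_0,T_0]$ for some $T_0>0$, and a Schwartz function $\rho$, such that:
\begin{enumerate}[\rm(i)]
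\item $\ell-\chi*\ell=\sum_jA_j\rho(\cdot-jh)$;
\item for each $\tau\in\R$, we have $\widehat\rho(\tau+m\omega)\ne0$ for infinitely many $m\in\Z$;
\item $A(1)=0$ if $p$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\widehat g$ is real analytic, and $\widehat g(0)>0$. For $\tau\in\R/\omega\Z$ put
\[
\mathfrak m(\tau)=\liminf_{|m|\to\infty}\operatorname{ord}_{\tau+m\omega}\widehat g.
\]
We claim that $\sum_\tau\mathfrak m(\tau)<\infty$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{k\in\Z}g(x-kh)e^{\ri kh\tau}=\frac1h\sum_{m\in\Z}\widehat g(\tau+m\omega)e^{\ri(\tau+m\omega)x}.
\end{equation}
With $t=e^{-x}$ we have $g(x-kh)=-tQ_k(t)$, where $Q_k(t)=\beta^k(Q'/Q)(\beta^kt)$. Let $0\le j<\mathfrak m(\tau)$. Differentiating \eqref{poisson} $j$ times in $\tau$ shows that
\begin{equation}\label{Hj}
\sum_{k\in\Z}(\ri kh)^je^{\ri kh\tau}Q_k(t)
\end{equation}
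is a finite linear combination of functions $t^{-1-\ri\lambda}(\log t)^l$ with $\lambda$ real. The series is meromorphic in $\re(t)>0$, so the identity persists there. Hence \eqref{Hj} tends to $0$ as $\im(t)\to\infty$ in vertical strips.

Fix $\xi>0$ with $Q(\xi)\le3/2$. For $T\ge1$ put
\[
I_k(T)=\frac1T\int_\xi^{\xi+1}\!\int_0^TQ_k(v+\ri y)e^{\dmin(v+\ri y)}\rd y\rd v.
\]
On $\re(t)\ge\xi$, $Q'/Q$ is an absolutely convergent Dirichlet series with first term $-\dmin e^{-\dmin t}$. So $I_0(T)\to-\dmin$. Moreover, uniformly in $T$, and even with absolute values inside the integral,
\begin{equation}\label{Ik}
I_k(T)\ll\beta^{-|k|/2}.
\end{equation}
This is clear for $k\ge0$. For $k<0$ we must bound the mean of $|Q'/Q|$ over the rectangle $\beta^k([\xi,\xi+1]\times[0,T])$ by $O(\beta^{-k/2})$. If $\beta^kT$ is below a small constant, the mean is $O(1)$ because $Q(0)\ne0$. Suppose that $\beta^kT\gg1$. The function $Q$ is bounded in vertical strips, and $|Q|\ge1/2$ on $\re(t)=\xi$. By Jensen's formula and the Borel--Carath\'eodory lemma, for $0\le\re(t)\le\xi+1$ there are $O(1)$ zeros $t_0$ within distance $1$ of $t$, and
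\[
|(Q'/Q)(t)|\ll1+\sum_{t_0}|t-t_0|^{-1}\le1+\sum_{t_0}|\re(t-t_0)|^{-1/2}|\im(t-t_0)|^{-1/2}.
\]
There are $O(\beta^kT)$ relevant zeros, each contributing $O(\beta^{k/2})$ to the integral over the rectangle. Its area is $\beta^{2k}T$, so \eqref{Ik} follows.

Choose a sequence $T\to\infty$ along which each $I_k(T)$ has a limit $I_k$. Then $I(\tau)=\sum_kI_ke^{\ri kh\tau}$ is real analytic and periodic, and it is nonzero since $I_0\ne0$. Averaging \eqref{Hj} gives $I^{(j)}(\tau)=0$ for $j<\mathfrak m(\tau)$. This proves the claim.

Put $A(z)=\prod_\tau(z-e^{-\ri h\tau})^{\mathfrak m(\tau)}$. Then $\widehat g(\tau)/A(e^{-\ri h\tau})$ has finitely many real poles, and it is nonzero at infinitely many points of each progression $\tau+\omega\Z$. Choose $T_0$ so that these poles lie in $(-T_0,T_0)$, choose $\chi$ as in the statement, and set
\[
\widehat\rho(\tau)=\frac{(1-\widehat\chi(\tau))\widehat g(\tau)}{\ri\tau A(e^{-\ri h\tau})}.
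\]
Taylor's formula at the zeros of the periodic factor shows that this is a Schwartz function, and (ii) holds. The two sides of (i) have the same derivative and vanish at $-\infty$. Finally, $p'/p=\sum_kg(\cdot-kh)-\sigma$. If $p$ is constant, \eqref{poisson} gives $\widehat g(m\omega)=0$ for $m\ne0$, and (iii) follows.
\end{proof}

Put $r=\deg A+2$ and $\Pi\phi=\phi-\chi*\phi$. Let $\cV$ be the space of functions
\begin{equation}\label{V}
F(x)=\sum_{k\in\Z}\sum_{0\le j<r}c_{k,j}\rho^{(j)}(x-kh),\qquad\sup|c_{k,j}|<\infty.
\end{equation}

\begin{lemma}\label{inject}
Let $F$ be given by \eqref{V}. If all real translates of $F$ lie in $\cV$, and in particular if $F=0$, then all $c_{k,j}$ vanish.
\end{lemma}

\begin{proof}
The distributions $C_j(\tau)=\sum_kc_{k,j}e^{-\ri kh\tau}$ are $\omega$-periodic. Given $\tau_0$, choose distinct integers $m_0,\dots,m_r$ with $\widehat\rho(\tau_0+m_l\omega)\ne0$. Near $\tau_0$,
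\[
E_l(\tau):=\frac{\widehat F(\tau+m_l\omega)}{\widehat\rho(\tau+m_l\omega)}=\sum_{j<r}\ri^j(\tau+m_l\omega)^jC_j(\tau).
\]
The right side is a polynomial of degree less than $r$ in $m_l$. Hence $\sum_l\lambda_lE_l=0$, where $\lambda_l=\prod_{i\ne l}(m_l-m_i)^{-1}$. The same relation for the translates of $F$ reads $\sum_l\lambda_le^{\ri m_l\omega y}E_l=0$ for all real $y$. So every $E_l$ vanishes near $\tau_0$. The polynomial then has $r+1$ zeros, and every $C_j$ vanishes near $\tau_0$. Since $\tau_0$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Convergence faster than every power}
For the rest of this section we assume Theorem \ref{rigid}(a). By \eqref{mellin}, $\cL$ is meromorphic near the imaginary axis. As $f>0$, Landau's theorem shows that $\cL$ has a pole at $0$. Let its order be $d+1$, and put $f_+=f\mathbf 1_{[0,\infty)}$.

\begin{lemma}\label{first}
For each $\psi\in\cB$, $\psi*f_+$ is a finite sum of terms $cx^je^{\ri\tau x}$, with $j\ge0$ and $\tau$ real, plus $O(x^{-\infty})$. Moreover $e^{-\sigma u_n}\sim Ca_n^d$ for some $C>0$, and $p$ is constant if $d\ge1$.
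\end{lemma}

\begin{proof}
Since $f'/f$ is bounded, $f(x)\ll\cL(1/x)\ll x^{d+1}$. Let $E$ be the sum of terms $cx^je^{\ri\tau x}$ whose Laplace transform is the sum of the principal parts of $\cL$ on $\ri\operatorname{supp}\widehat\psi$. The Fourier transform of the tempered function $(f-E)\mathbf 1_{[0,\infty)}$ is smooth near $\operatorname{supp}\widehat\psi$. Hence $\psi*f_+=\psi*E+O(x^{-\infty})$, which is the first assertion.

Take $\psi_0\in\cB$ with $\psi_0\ge0$, $\psi_0(0)>0$ and $\widehat\psi_0(0)=1$. We require that $\operatorname{supp}\widehat\psi_0\subset(-\omega,\omega)$ and that $0$ be the only pole in $\ri\operatorname{supp}\widehat\psi_0$. Then $f(x)\ll\psi_0*f_+(x)\sim C_1x^d$ with $C_1>0$. By \eqref{local}, the numbers $\gamma_n=e^{-\sigma u_n}a_n^{-d}$ are bounded for large $n$, and dominated convergence gives
\begin{equation}\label{test}
a_n^{-d}\,\psi*f_+(a_n)=\gamma_n\,\psi*p(0)+o(1)\qquad(\psi\in\cB).
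\end{equation}
Write $p(x)=\sum_mp_me^{\ri m\omega x}$. Taking $\psi=\psi_0$ gives $\gamma_n\to C:=C_1/p_0$.

Let $d\ge1$ and $m\ne0$. Choose $\widehat\psi$ supported very near $m\omega$, with $\widehat\psi(m\omega)=1$. Then $\psi*f_+(x)=P(x)e^{\ri m\omega x}+o(1)$ for a polynomial $P$, whose degree is at most $d$ because $f(x)\ll x^d$. Thus \eqref{test} says that $ce^{\ri m\omega u_n}\to Cp_m$ for a constant $c$. But $u_n+(d/\sigma)\log n$ converges, so $e^{\ri m\omega u_n}$ does not. Hence $c=0$ and $p_m=0$.
\end{proof}

Scale $\bb$ so that $C=1$. Then either $d=0$ and $u_n\to0$, or $d\ge1$, $p$ is constant and $A(1)=0$. In both cases \eqref{local} gives
\begin{equation}\label{asym}
f(x)\sim x^dp(x).
\end{equation}
Write $[y]$ for the unit mass at $y$. For $n\ge\deg A$ define
\[
\mu_n=\sum_jA_j[nh+u_{n-j}]-A(1)[nh],\qquad
M_{n,j}=\int(y-a_n)^j\rd\mu_n(y),\qquad\|\mu_n\|=\max_{0\le j<r}|M_{n,j}|.
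\]
In both cases $\mu_n$ is supported on at most $r$ points within a distance $\varepsilon_n\to0$ of $a_n$. Put $\Phi=\sum_n\rho*\mu_n$. Since $\Pi$ annihilates polynomials, Lemma \ref{factor}(i) gives
\begin{equation}\label{Pi}
\Pi\log(f/p)=\Phi+O(x^{-\infty}),
\end{equation}
and the same holds after differentiation. For a Schwartz function $\phi$ and any $K$, we have uniformly in $x\in\R$
\begin{equation}\label{cluster}
\phi*\mu_n(x)=\sum_{j<r}\frac{(-1)^j}{j!}M_{n,j}\phi^{(j)}(x-a_n)+O\big(\varepsilon_n\|\mu_n\|(1+|x-a_n|)^{-K}\big).
\end{equation}
To see this, subtract from $y\mapsto\phi(x-y)$ its Taylor polynomial of degree $r-1$ at $a_n$. The derivatives of order less than $r$ of the remainder are $O(\varepsilon_n(1+|x-a_n|)^{-K})$ for $|y-a_n|\le\varepsilon_n$. By Newton's interpolation formula, the remainder agrees on $\operatorname{supp}\mu_n$ with a polynomial in $y-a_n$ of degree less than $r$ whose coefficients obey the same bound.

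The next lemma replaces a growth hypothesis on $\cL$: it shows that the high frequencies are controlled by the low ones. Put $\chi_T(x)=T\chi(Tx)$.

\begin{lemma}\label{key}
Let $J\ge1$, and let $V,H\in C^1(\R)$ be such that $V,V',H,H',1/H$ are bounded. Suppose that $\Pi V-\Phi$ and its derivative are $O(x^{-J})$, and that $\psi*(HV)=O(x^{-J})$ for each $\psi\in\cB$. Then $V,V'=O(x^{-J})$ and $\|\mu_n\|=O(n^{-J})$.
\end{lemma}

\begin{proof}
For $X\ge1$ put
\[
w_X(x)=\min(\max(x,1),X)^J,\qquad\|\phi\|_X=\sup w_X|\phi|,\qquad W_X=\sup_nw_X(a_n)\|\mu_n\|<\infty.
\]
Then $w_X(x+y)\le(1+|y|)^Jw_X(x)$. Also $w_X(x+y)/w_X(x)\to1$ as $x\to+\infty$, uniformly in $X$ and in bounded $y$. All implied constants below are independent of $X$. We first show that
\begin{equation}\label{lower}
W_X\ll\|\Phi\|_X+1.
\end{equation}
Otherwise $W_X/(\|\Phi\|_X+1)\to\infty$ along a sequence of values of $X$. Choose $n=n(X)$ with $w_X(a_n)\|\mu_n\|\ge W_X/2$. As $W_X\to\infty$, we have $n\to\infty$. The ratio $\|\mu_{n+k}\|/\|\mu_n\|$ is at most $2w_X(a_n)/w_X(a_{n+k})$, which is $O((1+|k|)^J)$ and tends to $2$ for fixed $k$. Along a subsequence, therefore, the numbers $(-1)^jM_{n+k,j}/(j!\,\|\mu_n\|)$ have limits $c_{k,j}$ that are bounded and not all zero. By \eqref{cluster} and dominated convergence,
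\[
\frac{\Phi(a_n+y)}{\|\mu_n\|}\longrightarrow\sum_{k,j}c_{k,j}\rho^{(j)}(y-kh).
\]
The left side is $O_y(\|\Phi\|_X/W_X)$ and so tends to $0$. This contradicts Lemma \ref{inject} and proves \eqref{lower}.

By hypothesis $\|\Phi\|_X\ll\|V\|_X+1$, and \eqref{cluster} with $\phi=\rho'$ gives $\|\Phi'\|_X\ll W_X$. Since $V'=\chi'*V+(\Pi V)'$, we obtain
\begin{equation}\label{bern}
\|V'\|_X+W_X\ll\|V\|_X+1.
\end{equation}
So $F=HV$ satisfies $\|F'\|_X\ll\|F\|_X+1$. The mean value theorem gives $\|F-\chi_T*F\|_X\ll\|F'\|_X/T$ for $T\ge1$. Hence, for a large $T$ independent of $X$,
\[
\|F\|_X\le\|\chi_T*F\|_X+\tfrac12\|F\|_X+1.
\]
Here $\|F\|_X$ is finite, and $\|\chi_T*F\|_X\ll1$ because $\chi_T\in\cB$. Thus $\|V\|_X\ll1$. Now use \eqref{bern} and let $X\to\infty$.
\end{proof}

\begin{proposition}\label{rapid}
We have $d=0$ and $u_n=O(n^{-\infty})$.
\end{proposition}

\begin{proof}
We first prove that $\|\mu_n\|=O(n^{-\infty})$. Let $\theta$ be a real smooth function equal to $0$ for $x\le1$ and to $1$ for $x\ge2$.

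\emph{The case $d=0$.} Put $V=\theta\log(f/p)$ and $H=p(e^V-1)/V$, with the usual value when $V=0$. Then $HV=f-p$ for $x\ge2$. By Lemma \ref{first}, $\psi*(HV)$ is a finite sum of terms $cx^je^{\ri\tau x}$ with $j\ge0$, plus $O(x^{-\infty})$. It tends to $0$ by \eqref{asym}, so the finite sum vanishes. By \eqref{Pi}, Lemma \ref{key} applies for every $J$.

\emph{The case $d\ge1$.} Let $\cE$ consist of the continuous functions $\phi$ of polynomial growth that vanish for $x\le1$ and have the following property: for all $\psi\in\cB$ and $K$, $\psi*\phi$ is a finite sum of terms $cx^je^{\ri\tau x}$ $(j\in\Z,\ \tau\in\R)$ plus $O(x^{-K})$. This space is stable under multiplication by $x^a$ for $a\in\Z$, as one sees by expanding $(x-y)^a$ in powers of $y$ and using $y^l\psi(y)\in\cB$. It contains $\theta f$ and each $\theta e^{\ri\tau x}$.

We construct inductively real trigonometric polynomials $\Theta_j$, with frequencies in $[-T_0,T_0]$, such that
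\[
V:=\theta\cdot\big(\log(f/p)-d\log x-\Lambda\big)=o(x^{1-J}),\qquad\Lambda(x)=\sum_{1\le j<J}x^{-j}\Theta_j(x).
\]
For $J=1$ this is \eqref{asym}. Suppose that it holds for $J$. For $|\tau|\le T_0$, the integral $\int\chi(y)y^le^{-\ri\tau y}\rd y$ is $1$ if $l=0$ and $0$ if $l\ge1$. By Taylor's formula, $\Pi(\theta\cdot(d\log x+\Lambda))$ and its derivative are therefore $O(x^{-\infty})$. By \eqref{Pi}, so are $\Pi V-\Phi$ and its derivative.

Put $H=pe^{\theta\Lambda}(e^V-1)/V$. Then $H$ tends to the constant $p$, and $HV=x^{-d}f-pe^\Lambda$ for $x\ge2$. Expanding the exponential shows that $HV\in\cE$. Hence $\psi*(HV)$, being $o(x^{1-J})$, is $O(x^{-J})$. Lemma \ref{key} gives
\begin{equation}\label{stepJ}
V,V'=O(x^{-J}),\qquad\|\mu_n\|=O(n^{-J}).
\end{equation}

Thus $F=x^JV$ is bounded and Lipschitz. Since $HF\in\cE$ is bounded and $H\to p$, each $\psi*F$ is a trigonometric polynomial plus $o(1)$. As $\chi_T*F\to F$ uniformly when $T\to\infty$, the polynomials attached to $\psi=\chi_T$ converge uniformly. So $F=\Theta+o(1)$ with $\Theta$ real and almost periodic, and $\chi*\Theta$ is a trigonometric polynomial. It follows that
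\begin{equation}\label{ap}
x^J\Phi(x)=\Pi\Theta(x)+o(1).
\end{equation}

We now use that $u_n\to-\infty$ while $u_{n+1}-u_n\to0$. Fix $c\in\R$ and $\varepsilon>0$. The integers $l$ for which $lh$ is an $\varepsilon$-almost period of $\Theta$ have bounded gaps. As the integer $q$ tends to infinity, the inequality $|u_n+qh-c|<\varepsilon$ holds on longer and longer runs of consecutive $n$. In such a run we may choose $n$ so that $(n-q)h$ is an $\varepsilon$-almost period, and then $|a_n-(n-q)h-c|<\varepsilon$. Hence there is a sequence $n\to\infty$ along which $\Theta(a_n+\cdot)\to\Theta(c+\cdot)$ uniformly. Along it, \eqref{ap} gives
\[
a_n^J\Phi(a_n+y)\longrightarrow\Pi\Theta(c+y).
\]
By \eqref{stepJ}, we may pass to a subsequence on which all the numbers $a_n^JM_{n+k,j}$ converge. They are $O((1+|k|)^J)$, and their limits are bounded uniformly in $k$. So \eqref{cluster} shows that $\Pi\Theta(c+\cdot)\in\cV$.

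Since $c$ is arbitrary, Lemma \ref{inject} gives $\Pi\Theta=0$. Therefore $\Theta=\chi*\Theta$ is a trigonometric polynomial with frequencies in $\{\widehat\chi=1\}$. Taking $\Theta_J=\Theta$ completes the induction, and \eqref{stepJ} holds for all $J$.

\emph{Conclusion.} In both cases, $\sum_jA_ju_{n-j}=M_{n,1}=O(n^{-\infty})$. If $|\lambda|=1$ and $v_n=O(n^{-\infty})$, the only solution of $y_n-\lambda y_{n-1}=v_n$ that tends to zero is
\begin{equation}\label{invert}
y_n=-\sum_{k>n}\lambda^{n-k}v_k=O(n^{-\infty}).
\end{equation}
Applying this to each linear factor of $A$, we see that $u_n$ is a finite sum of terms $cn^j\lambda^n$ with $|\lambda|=1$, plus $O(n^{-\infty})$. Since $u_{n+1}-u_n\to0$, the finite sum is constant. So $u_n$ converges. This forces $d=0$, and the limit is $0$ by our scaling.
\end{proof}

\subsection{Exponential convergence}

\begin{proof}[Completion of the proof of Theorem \ref{rigid}]
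We have
\begin{equation}\label{logfp}
\log\frac{f(x)}{p(x)}=\sum_{k\ge0}\big(\ell(x-kh-u_k)-\ell(x-kh)\big)+\sum_{k\ge1}\big(\log N-\ell(x+kh)\big).
\end{equation}
Put $g_1=pg$, $F=(f-p)\mathbf 1_{[0,\infty)}$ and $E=F+\sum_{k\ge0}u_kg_1(\cdot-kh)$. Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{quad}
|E(x)|\ll e^{-|x|}+\sum_{k\ge0}u_k^2e^{-|x-kh|}\qquad(x\in\R).
\end{equation}
In particular $F$ is integrable. Its transform $\widehat F$ is meromorphic near $\R$ by hypothesis and bounded on $\R$, hence holomorphic near $\R$. With $U(z)=\sum_ku_kz^k$ we have
\[
\widehat g_1(\tau)U(e^{-\ri h\tau})=\widehat E(\tau)-\widehat F(\tau).
\]
The function $\widehat g_1$ is holomorphic near $\R$, and $\widehat g_1(0)>0$. So there is a polynomial $P\ne0$, with all its zeros on the unit circle, such that $P(e^{-\ri h\tau})/\widehat g_1(\tau)$ is holomorphic near $I=[-1,\omega+1]$. Fix $0<\eta<\min(h/10,1/2)$ such that this quotient and $\widehat F$ are holomorphic on the rectangle $I+\ri[0,\eta]$.

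The entire functions $\phi_n(\tau)=\sqrt{n/\pi}\int_0^\omega e^{-n(\tau-y)^2}\rd y$ satisfy
\[
\sum_{m\in\Z}\phi_n(\tau+m\omega)=1,\qquad
|\phi_n(\tau)|\le\exp\big(n(\im\tau)^2-n\operatorname{dist}(\re\tau,[0,\omega])^2\big).
\]
Writing $P(z)U(z)=\sum_nv_nz^n$, we get
\begin{align*}
\omega v_n&=\int_\R(PU)(e^{-\ri h\tau})e^{\ri nh\tau}\phi_n(\tau)\rd\tau\\
&=\int_I\frac{P(e^{-\ri h\tau})}{\widehat g_1(\tau)}\big(\widehat E(\tau)-\widehat F(\tau)\big)e^{\ri nh\tau}\phi_n(\tau)\rd\tau+O(e^{-n}).
\end{align*}
Split $E=E_1+E_2$, where $E_1$ is the restriction to $x\le4nh/5$. Below, $c$ denotes a small positive constant. By \eqref{quad}, $|\widehat E_2|\ll\sum_{k\ge3n/4}u_k^2+e^{-cn}$ on $\R$. On the rectangle, $(\widehat E_1-\widehat F)(\tau)e^{\ri nh\tau}$ is holomorphic and $O(ne^{-nh\im(\tau)/5})$. For this part of the integral we replace $I$ by the other three sides. The top contributes $O(ne^{n\eta^2-nh\eta/5})$ and the vertical sides $O(ne^{n\eta^2-n})$. Hence
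\[
v_n\ll\sum_{k\ge3n/4}u_k^2+e^{-cn}.
\]
Put $u^*(y)=\sup_{k\ge y}|u_k|$. By Proposition \ref{rapid}, the last sum is $u^*(3n/4)^{4/3}\,O(n^{-\infty})$. By \eqref{invert}, $u_n\ll\sum_{k\ge n}k^{\deg P}|v_k|$. So there is $y_0>0$ with $u^*(3y_0/4)<1$ such that
\[
u^*(y)\le\tfrac12u^*(3y/4)^{4/3}+\tfrac12e^{-cy}\qquad(y\ge y_0).
\]
Choose $c'\in(0,c]$ with $u^*(y)\le e^{-c'y}$ on $[3y_0/4,y_0]$. The inequality carries this bound to all larger $y$. Thus $u_k$ decays exponentially, which is (c).
\end{proof}

\section{Analytic continuation of $\zeta_{\bd}(s)$}\label{s4}

\subsection{The maximal half-plane}
We use power series with coefficients in $\C$ or in the Banach algebra $C[0,h]$. By Cauchy's estimates, $\sum_nv_nz^n$ is meromorphic in $|z|<R$ if and only if, for each $R'<R$,
\begin{equation}\label{exppoly}
v_n=P_n+O(R'^{-n}),
\end{equation}
where $P_n$ is a finite sum of terms $cn^j\lambda^{-n}$. The numbers $\lambda$ may be taken to be poles. The following lemma says that nonlinear terms continue further than the linear one.

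\begin{lemma}\label{gain}
Let $1<\vartheta\le R\le\infty$. Suppose that $v_n=O(\vartheta^{-n})$ and that $\sum_nv_nz^n$ is meromorphic in $|z|<R$. Suppose also that $w_n=\sum_{j\ge2}c_jv_n^j$ for large $n$, where the scalar series $\sum c_jz^j$ has positive radius of convergence. Then $\sum_nw_nz^n$ is meromorphic in $|z|<\vartheta R$, and its poles are products of poles of $\sum_nv_nz^n$ in $|z|<R$.
\end{lemma}

\begin{proof}
Take $1<R'<R$ and put $\vartheta'=\min(\vartheta,R')$. In \eqref{exppoly} we have $P_n=O(\vartheta'^{-n})$, so $v_n^j=P_n^j+O((\vartheta'R')^{-n})$ for $j\ge2$. The terms of $w_n$ with $j\ge J$ contribute $O(\vartheta^{-Jn})$, which is smaller if $J$ is large. Now let $R'\to R$.
\end{proof}

Suppose that $R=R_\bb>1$. The sequence $b_{k+1}/(\beta b_k)-1$ tends to zero, so by \eqref{exppoly} it decays exponentially. After scaling $\bb$ we have $u_k=O(\vartheta^{-k})$ for some $1<\vartheta<\min(\beta,R)$. Write $F_1\equiv F_2$ if $F_1-F_2$ continues meromorphically to $0<|z|<\vartheta R$ with all its poles in $\Omega_\bb$. As before, let $U(z)=\sum_ku_kz^k$. Apply Lemma \ref{gain} first to $u_{k+1}-u_k=\log(b_{k+1}/(\beta b_k))$ and then to $b_k\beta^{-k}=e^{u_k}$. This gives
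\begin{equation}\label{GU}
\frac{zG_\bb(z)}{\beta(1-z)}\equiv U(z)\equiv\sum_{k\ge0}b_k(z/\beta)^k.
\end{equation}
In particular, $U$ is meromorphic in $|z|<R$ with poles in $\Omega_\bb$.

\begin{proposition}\label{transfer}
In this situation, $K(w)=\int_\R p(x)g(x)e^{-wx}\rd x$ continues meromorphically to $\C$, $K(0)>0$, and
\[
\Gamma(s)\zeta_{\bd}(s)+1/s=-K(s-\sigma)U(\beta^{\sigma-s})+H(s),
\]
where $H$ is meromorphic in $\re(s)>\sigma-\log_\beta(\vartheta R)$. All poles of $H(s)$ and $K(s-\sigma)$ satisfy $\beta^{\sigma-s}\in\Omega_\bb$.
\end{proposition}

\begin{proof}
For $u\in\R$ and $0<|z|<\beta$, define an element of $C[0,h]$ by
\[
\cK(z,u)(y)=\sum_{n\in\Z}\big(\ell(nh+y-u)-\ell(nh+y)\big)z^n.
\]
Let $u$ range over a bounded interval and take $n_0$ large. The terms with $n<n_0$ sum to a function holomorphic in $z\ne0$. The others sum to
\[
\sum_{j\ge1}l_je^{-jy}(e^{ju}-1)\frac{(z\beta^{-j})^{n_0}}{1-z\beta^{-j}}.
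\]
So $\cK$ is meromorphic in $z\ne0$, with at most simple poles at $\beta,\beta^2,\dots$. Each of its $u$-derivatives is bounded, uniformly in $u$, on compact sets avoiding $0$ and these points.

Let $V_n(y)=\log(f/p)(nh+y)$ for $y\in[0,h]$. By \eqref{logfp}, $V_n=O(\vartheta^{-n})$. For large $x$, the second sum in \eqref{logfp} is a convergent power series in $e^{-x}$, so its contribution to $\sum_{n\ge0}V_nz^n$ is $\equiv0$. The first sum decays faster than any exponential at $-\infty$, so in its contribution we may let $n$ run over $\Z$. Choose $J\ge2$ and expand $\cK$ in $u$:
\[
\sum_{n\ge0}V_nz^n\equiv\sum_{k\ge0}z^k\cK(z,u_k)
=\sum_{1\le j<J}\frac{\partial_u^j\cK(z,0)}{j!}\sum_{k\ge0}u_k^jz^k+\sum_{k\ge0}z^kO(|u_k|^J).
\]
The last sum is meromorphic in $0<|z|<\vartheta^J$, with at most simple poles at powers of $\beta$. The terms with $j\ge2$ are $\equiv0$ by Lemma \ref{gain}. Since $J$ is arbitrary,
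\[
\sum_{n\ge0}V_nz^n\equiv\partial_u\cK(z,0)U(z).
\]
So Lemma \ref{gain} applies to $V_n$. As $f(nh+\cdot)=pe^{V_n}$, it yields
\[
\sum_{n\ge0}f(nh+\cdot)z^n\equiv p\,\partial_u\cK(z,0)U(z).
\]
Put $z=\beta^{-w}$, multiply by $e^{-wy}$ and integrate over $0\le y\le h$. The left side becomes $\cL(w)$. The coefficient of $U$ becomes a meromorphic function on $\C$ that equals $-K(w)$ for $\re(w)>-1$. Since $pg>0$, we have $K(0)>0$. Now use \eqref{mellin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $R_\bb=1$. Continuation to a larger half-plane would imply, by Theorem \ref{rigid}, that $b_{k+1}/b_k-\beta$ decays exponentially. This would give $R_\bb>1$. So (i) holds, and there is nothing more to prove.

Let $R_\bb>1$. The assertions are unaffected by scaling, since $(c^{-s}-1)/s$ is entire. Proposition \ref{transfer} gives the continuation in (i) and the location of the poles in (iii). The special values follow on dividing by $\Gamma(s)$. If $R_\bb<\infty$, then $H$ and $1/K$ are meromorphic across the boundary line, so (ii) follows from \eqref{GU}. By the definition of $R_\bb$, there is a point of $|z|=R_\bb$ across which $G_\bb$ does not continue. This completes (i).
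\end{proof}

\subsection{Integer bases}
We use P\'olya's theorem \cite{Po}: if a series $\sum_kc_kz^{-k}$ with integer coefficients continues holomorphically to the connected complement of a compact set of logarithmic capacity less than $1$, then it is rational.

\begin{proof}[Proof of Theorem \ref{integer}]
Clearly (a) implies (b). Assume (b). Then $R_\bb\ge\beta$ by Theorem \ref{main}, and $b_k\sim c\beta^k$ by Theorem \ref{rigid}. The domain contains a point of the line $\re(s)=\sigma-1$. By \eqref{GU}, together with Theorem \ref{main}(ii) if $R_\bb=\beta$, the series $B(z)=\sum_kb_kz^k$ is meromorphic in the unit disc and near one point of the unit circle.

So $B(1/z)$ is meromorphic outside a compact set obtained from the closed unit disc by removing a small open disc centred on the circle. This set has capacity less than $1$. Adjoining the countably many poles gives a compact set of the same capacity with connected complement. By P\'olya's theorem $B$ is rational, which gives (c).

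Assume (c). By \eqref{exppoly}, the null sequence $b_k/(c\beta^k)-1$ decays exponentially, so $R_\bb>1$. Since $B$ is rational, \eqref{GU} shows that $G_\bb$ is meromorphic in $|z|<\vartheta R_\bb$. Hence $R_\bb=\infty$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{floor}]
Here $R_\bb\ge\beta$. By Theorems \ref{main} and \ref{integer}, it suffices to decide when $B(z)=\sum_k\lfloor\beta^k\rfloor z^k$ is rational. The only pole of $B$ in the unit disc is $1/\beta$. If $B$ is rational, Fatou's lemma on integer power series shows that $\beta$ is an algebraic integer, and Galois conjugation shows that its other conjugates satisfy $1\ge|\beta_2|\ge|\beta_3|\ge\cdots$.

Let $\beta$ be such a number. The case $\beta\in\Z$ is clear, so suppose that $\beta\notin\Z$ and put $e_k=\sum_{i\ge2}\beta_i^k$. Then $\lfloor\beta^k\rfloor=\operatorname{Tr}(\beta^k)+\lfloor-e_k\rfloor$. Thus $B$ is rational exactly when the bounded integer sequence $\lfloor-e_k\rfloor$ is eventually periodic. For each $q\ge1$ the numbers $\beta_i^q$ are distinct and different from $1$, as one sees by applying an automorphism that sends $\beta_i$ to $\beta$.

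If $|\beta_2|=1$, then $\beta_2$ is not real, and $(e_{qk})_k$ has mean $0$ and upper limit at least $2$. So no $q$ is an eventual period.

If $|\beta_2|<1$, then $\beta=\beta_1$ is a Pisot number. For large $k$, $\lfloor-e_k\rfloor$ is $-1$ if $e_k>0$ and $0$ otherwise. By Mignotte's theorem \cite{Mi}, a relation $\prod_{i\ge1}\beta_i^{n_i}=1$ with $n_i\in\Z$ forces all $n_i$ to be equal. Hence only $\beta_2$ and $\overline{\beta_2}$ have modulus $|\beta_2|$. If $\beta_2$ is real, the sign of $e_k$ eventually has period $2$. If it is not, then $\beta_2^q$ is not real, and
\[
e_{qk}=|\beta_2|^{qk}\big(2\cos(qk\arg\beta_2)+o(1)\big)
\]
takes both signs infinitely often. Again no $q$ is an eventual period.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} J.-P. Allouche, M. Mend\`es France, and J. Peyri\`ere. Automatic Dirichlet series. \emph{J. Number Theory}, 81:359--373, 2000.

\bibitem{BS} J. Breuer and B. Simon. Natural boundaries and spectral theory. \emph{Adv. Math.}, 226:4902--4920, 2011.

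\bibitem{Bu} J.-F. Burnol. On the analytic continuation of Dirichlet series with missing digits. arXiv:2602.19727.

\bibitem{CS} S. Chow and T. Slattery. On Fibonacci partitions. \emph{J. Number Theory}, 225:310--326, 2021.

\bibitem{CKL} M. Coons, S. Kristensen, and M. L. Laursen. Asymptotics for partitions over the Fibonacci numbers and related sequences, II. arXiv:2611.04869.

\bibitem{DST} J. M. Dumont, N. Sidorov, and A. Thomas. Number of representations related to a linear recurrent basis. \emph{Acta Arith.}, 88:371--396, 1999.

\bibitem{FLT} D.-J. Feng, P. Liardet, and A. Thomas. Partition functions in numeration systems with bounded multiplicity. \emph{Unif. Distrib. Theory}, 9:43--77, 2014.

\bibitem{GZ} A. Gl\"ucksam and Y. J. Zou. A comparison test for meromorphic extensions. arXiv:2601.05896.

\bibitem{Mi} M. Mignotte. Sur les conjugu\'es des nombres de Pisot. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 298:21, 1984.

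\bibitem{Na} L. Navas. Analytic continuation of the Fibonacci Dirichlet series. \emph{Fibonacci Quart.}, 39:409--418, 2001.

\bibitem{PS} Y. Peres and B. Solomyak. Existence of $L^q$ dimensions and entropy dimension for self-conformal measures. \emph{Indiana Univ. Math. J.}, 49:1603--1621, 2000.

\bibitem{Po} G. P\'olya. \"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe. \emph{Math. Ann.}, 99:687--706, 1928.

\bibitem{SN} \'A. Serrano Holgado and L. M. Navas Vicente. The zeta function of a recurrence sequence of arbitrary degree. arXiv:2301.11747.

\bibitem{Sh} P. Shmerkin. On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. \emph{Ann. of Math.}, 189:319--391, 2019.

\bibitem{Z} N. H. Zhou. On the representation functions of certain numeration systems. arXiv:2305.00792.

\bibitem{Z2} N. H. Zhou. Periodic counting, carry synchronization, and primes in nonstandard numeration systems. arXiv:2611.07446.

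\end{thebibliography}
\end{document}
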